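\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}

\title{Homogeneous universal compacta of uncountable weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 1$ and every cardinal $\tau\geq 2^{\omega}$ we construct a homogeneous $n$-dimensional continuum of weight $\tau$ which contains all compacta of dimension $\leq n$ and weight $\leq\tau$. Thus every compact Hausdorff space embeds in a homogeneous compact Hausdorff space of the same covering dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

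In every dimension there is a metrizable compactum which is both universal and homogeneous: the Cantor set, the Menger compactum $\mu^{n}$ \cite{and,bes}, or the Hilbert cube. For uncountable $\tau$ the two ends of this list have counterparts, the Cantor cube $\{0,1\}^{\tau}$ and the Tychonov cube $I^{\tau}$. Their theory is well developed \cite{shch,chibook}, and Chigogidze \cite{chi} proved unknotting theorems for $Z_{\tau}$-sets in $I^{\tau}$ and in $\mathbb R^{\tau}$. Dimensions $0<n<\infty$ are different. Universal compacta of given weight and dimension were found by Zarelua \cite{zar} and Pasynkov \cite{pas}, and examples with good extension properties by Dranishnikov \cite{dra}. But the usual sources of homogeneity are not available. Infinite powers of compacta of positive dimension are infinite-dimensional, finite-dimensional compact connected groups are metrizable, and so are $n$-dimensional compact absolute extensors in dimension $n$ \cite{dra}. Bel'nov's dimension preserving embeddings into homogeneous spaces \cite{bel} lose compactness. As far as we know, it has remained open whether a finite-dimensional compactum must lie in any finite-dimensional homogeneous compactum.

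We show that homogeneous universal compacta exist in every dimension $n$ and every weight $\tau\geq 2^{\omega}$ (Theorem \ref{T:main}). They are continua, and for $n\geq 2$ they are Dugundji spaces. So every compactum embeds in a homogeneous compactum of the same dimension (Corollary \ref{C:embed}). The proof rests on a resolution theorem: every compactum $Y$ is the image of an at most $n$-dimensional compactum under an open $n$-invertible map, through which every homeomorphism of $Y$ lifts with a prescribed value at a point (Theorem \ref{T:resolution}). For $\tau=\tau^{\omega}$ we also prove an unknotting theorem (Theorem \ref{T:unknot}). Unlike the theorems of \cite{chi}, it concerns only a subclass of the $Z_{\tau}$-sets. This subclass contains all points and a copy of every compactum of dimension $\leq n$ and weight $\leq\tau$.

Lowering dimension by transfinitely many pullbacks is a familiar method (see \cite{dra,chibook}), and the back-and-forth argument of Section \ref{S:towers} is of the usual Fra\"{\i}ss\'e type (see \cite{kub}). The closest precedent for the lifting property known to us is Lewis' theorem on continuous curves of pseudo-arcs \cite{lew}. The new ingredient is Proposition \ref{P:basic}, which provides a dimension lowering map that does not distinguish between the points of any of its fibers.

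\section{Preliminaries}\label{S:pre}

Compacta are non-empty compact Hausdorff spaces, continua are connected compacta, and maps are continuous. We write $\cont=2^{\omega}$, and $C$ is the Cantor set. The points of $\Cone(K)=K\times[0,1]/K\times\{0\}$ are written $[x,r]$, and $*$ is the vertex.

The following standard facts can be found in \cite{eng,chibook}. A compactum $X$ satisfies $\dim X\leq n$ if and only if every map from a closed subset of $X$ to $S^{n}$ extends over $X$. The inequality $\dim\leq n$ is preserved by limits of inverse spectra of compacta. A map from a closed subset of a product of compacta to a metrizable space depends on countably many coordinates. A compactum of weight $\leq\tau$ has at most $\tau^{\omega}$ maps to a given metrizable compactum.

\begin{defin}\label{D:maps}
Let $p\colon X\to Y$ be a map of compacta. It is \emph{$n$-invertible} if for every compactum $Z$ with $\dim Z\leq n$ and every $g\colon Z\to Y$ there is $f\colon Z\to X$ with $pf=g$. It is \emph{fiberwise homogeneous} if, whenever $p(x)=p(x')$, there is a homeomorphism $\theta\colon X\to X$ with $p\theta=p$ and $\theta(x)=x'$.
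\end{defin}

Dugundji spaces are the compact absolute extensors in dimension $0$. We recognize them by Haydon's theorem \cite{hay}.

\begin{thm}\label{T:haydon}
Let $X$ be the limit of a continuous well-ordered spectrum of compacta $X_{\alpha}$, where $X_{0}$ is a point. Suppose that each $X_{\alpha+1}$ is a subspace of the product of $X_{\alpha}$ with a metrizable compactum and that the projection $X_{\alpha+1}\to X_{\alpha}$ is an open surjection. Then $X$ is a Dugundji space.
\end{thm}

The next theorem was announced by Anderson and proved by Wilson \cite{wil}.

\begin{thm}\label{T:wilson}
Every locally connected metrizable continuum is the image of the Menger curve $\mu^{1}$ under an open map.
\end{thm}

We also need a well-known property of the Cantor set.

\begin{lem}\label{L:cantor}
If both projections of an open set $O\subseteq C\times C$ equal $C$, then $O$ contains the graph of a homeomorphism of $C$.
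\end{lem}
\begin{proof}
Choose finitely many non-empty clopen rectangles $U_{i}\times V_{i}\subseteq O$ with $\bigcup U_{i}=\bigcup V_{i}=C$. As $C$ has no isolated points, these two covers can be shrunk to partitions into non-empty clopen sets $U_{i}'\subseteq U_{i}$ and $V_{i}'\subseteq V_{i}$. Map each $U_{i}'$ homeomorphically onto $V_{i}'$.
\end{proof}

\section{Fiberwise homogeneous maps onto a ball}\label{S:basic}

From now on $n\geq 1$, $B$ is the closed unit ball of $\mathbb R^{n+1}$, $S^{n}$ is its boundary, and $\hat b=b/|b|$ for $b\neq 0$. This section is devoted to the following statement.

\begin{pro}\label{P:basic}
There exist a compactum $E$ of weight $\leq\cont$, a metrizable closed set $E_{0}\subseteq E$ and a map $e\colon E\to B$ such that
\begin{itemize}
\item[(a)] $e$ is open and fiberwise homogeneous;
\item[(b)] $e|E_{0}\colon E_{0}\to B$ is $n$-invertible, and in particular onto;
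\item[(c)] there is a map $s\colon E\to S^{n}$ which agrees with $e$ on $e^{-1}(S^{n})$;
\item[(d)] the fiber $e^{-1}(0)$ is connected, lies in $E_{0}$ and contains an arc.
\end{itemize}
If $n\geq 2$, then one can take $E=E_{0}$.
\end{pro}

For $n\geq2$ the fiber of $e$ will be $S^{n}$ over the inner half of the ball. Over each radius of the outer half we put a tree. Its root lies over the boundary of $B$, and its branches wander over the sphere as they approach the inner half. The tree must be asymptotically invariant under all rotations, and the next lemma supplies it. For $\lambda=(c_{1},c_{2},\dots)\in C^{\omega}$ let $\lambda|k=(c_{1},\dots,c_{k})\in C^{k}$.

\begin{lem}\label{L:tree}
Let $G$ be a compact, connected and simply connected Lie group with a bi-invariant metric $d$. There is a map $\gamma\colon C^{\omega}\times[0,\infty)\to G$ such that
\begin{itemize}
\item[(1)] $\gamma(\lambda,0)=1$, and for $t\leq k$ the value $\gamma(\lambda,t)$ depends only on $\lambda|k$ and $t$;
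\item[(2)] there is $\lambda^{0}\in C^{\omega}$ with $\gamma(\lambda^{0},t)=1$ for all $t$;
\item[(3)] $\gamma(\cdot,t)\colon C^{\omega}\to G$ is onto for every $t\geq 1$;
\item[(4)] for any $a\in G$, $k\geq 0$ and $u,v\in C^{k}$ there are homeomorphisms $h_{m}\colon C^{m}\to C^{m}$, $m\geq 0$, commuting with the projections $C^{m+1}\to C^{m}$, such that $h_{k}(u)=v$ and $h=\lim h_{m}$ satisfies
\[
\lim_{t\to\infty}\ \sup_{\lambda}\, d\bigl(\gamma(h(\lambda),t),\,a\gamma(\lambda,t)\bigr)=0 .
\]
\end{itemize}
\end{lem}
\begin{proof}
Let $(K,\rho)$ be the Menger curve and let $w\colon K\to G$ be an open surjection (Theorem \ref{T:wilson}). Up to homotopy $w$ factors through a graph, so it is null-homotopic. Take $W\colon K\times[0,1]\to G$ with $W(x,0)=1$ and $W(x,1)=w(x)$, and fix $x_{0}\in w^{-1}(1)$. Replacing $W(x,t)$ by $W(x,t)W(x_{0},t)^{-1}$, we may assume that $W(x_{0},t)=1$ for all $t$. Let $\xi\colon C\to K$ be a surjection. Put $p_{0}=1$,
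\[
p_{m}(c_{1},\dots,c_{m})=w(\xi c_{1})\cdots w(\xi c_{m}),
\]
and
\[
\gamma(\lambda,t)=p_{m-1}(c_{1},\dots,c_{m-1})\,W(\xi c_{m},t-m+1)\quad\text{for } t\in[m-1,m].
\]
Property (1) is clear. For (2) take all $c_{m}$ in $\xi^{-1}(x_{0})$. Property (3) holds because the first factor $w(\xi c_{1})$ can be any element of $G$.

Let us prove (4). An open map of metric compacta is uniformly open. So there are numbers $\delta_{m}\in(0,1/m)$ such that for all $x\in K$ and $g\in G$
\begin{equation}\label{E:open}
d(g,w(x))<\delta_{m}\ \Longrightarrow\ g=w(x')\ \text{for some $x'$ with}\ \rho(x,x')<1/m .
\end{equation}
Choose homeomorphisms of $C$ which take the coordinates of $u$ to those of $v$. For $m\leq k$ let $h_{m}$ be the product of the first $m$ of them. For $m>k$ we construct $h_{m}$ in the form
\[
h_{m}(y,c)=(h_{m-1}(y),g_{y}(c)),\qquad y\in C^{m-1},\ c\in C,
\]
where $y\mapsto g_{y}$ is a locally constant family of homeomorphisms of $C$. We require that
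\begin{itemize}
\item[(i)$_{m}$] $d(p_{m}h_{m}(y,c),\,ap_{m}(y,c))<\delta_{m}$;
\item[(ii)$_{m}$] if $m>k+1$, then $\rho(\xi g_{y}(c),\xi c)<1/(m-1)$.
\end{itemize}

Suppose that $h_{m-1}$ is given, and let $\eta(y)=p_{m-1}(h_{m-1}(y))^{-1}a\,p_{m-1}(y)$. Let $O_{y}\subseteq C\times C$ be the open set of pairs $(c,c')$ for which
\[
d\bigl(w(\xi c'),\,\eta(y)w(\xi c)\bigr)<\delta_{m}
\]
and, if $m>k+1$, also $\rho(\xi c',\xi c)<1/(m-1)$. Conditions (i)$_{m}$ and (ii)$_{m}$ say exactly that the graph of each $g_{y}$ lies in $O_{y}$.

Both projections of $O_{y}$ equal $C$. For $m=k+1$ this follows from surjectivity of $w\xi$. For $m>k+1$ we have $d(\eta(y),1)<\delta_{m-1}$ by (i)$_{m-1}$. Given $c$, apply \eqref{E:open} with index $m-1$ to $x=\xi c$ and $g=\eta(y)w(\xi c)$. Given $c'$, apply it to $x=\xi c'$ and $g=\eta(y)^{-1}w(\xi c')$. In each case any point of $\xi^{-1}(x')$ completes the required pair.

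By Lemma \ref{L:cantor}, $O_{y}$ contains the graph of a homeomorphism. The graph is compact and $\eta$ is continuous, so the same graph lies in $O_{y'}$ for all $y'$ near $y$. A sufficiently fine clopen partition of $C^{m-1}$ now gives the family $g_{y}$.

Finally, let $m>k+1$ and $t\in[m-1,m]$. By (i)$_{m-1}$, (ii)$_{m}$ and bi-invariance of $d$, the distance from $\gamma(h(\lambda),t)$ to $a\gamma(\lambda,t)$ is at most
\[
\delta_{m-1}+\sup\bigl\{d(W(x,r),W(x',r))\colon \rho(x,x')<\tfrac1{m-1},\ r\in[0,1]\bigr\}.
\]
This tends to $0$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:basic} for $n\geq 2$]
Apply Lemma \ref{L:tree} to $G=\operatorname{Spin}(n+1)$, which acts transitively on $S^{n}$ by rotations. Let $B_{0}=\{b\colon|b|\leq 1/2\}$. For $b\in B\setminus B_{0}$ and $k\geq1$ put
\[
t(b)=\frac{1-|b|}{|b|-1/2},\qquad r_{k}(b)=\max\{0,\,1-|t(b)-k|\},
\]
and let $r_{k}=0$ on $B_{0}$. Each $r_{k}$ is continuous and vanishes near $B_{0}$. Consider the metrizable compactum
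\[
P=B\times S^{n}\times\prod_{k\geq 1}\Cone(C^{k})
\]
and the map $q\colon C^{\omega}\times(B\setminus B_{0})\to P$ defined by
\[
q(\lambda,b)=\Bigl(b,\ \gamma(\lambda,t(b))\hat b,\ \bigl([\lambda|k,\,r_{k}(b)]\bigr)_{k\geq1}\Bigr).
\]
Let $E$ be the union of the image of $q$ and the set $B_{0}\times S^{n}\times\{\mathbf{*}\}$, where $\mathbf{*}$ now denotes the sequence of vertices. Let $e$ and $s$ be the first two coordinate projections of $E$.

The set $E$ is closed in $P$. Indeed, its part over a compact subset of $B\setminus B_{0}$ is compact, and every limit point of $E$ over $B_{0}$ has all its cone coordinates at the vertices. By (1), $q(\lambda,b)=q(\lambda',b)$ if and only if $\lambda|k=\lambda'|k$ for $k=\lceil t(b)\rceil$. So for $b\notin B_{0}$ the fiber $e^{-1}(b)$ is identified with $C^{k}$, and for $b\in B_{0}$ it is $S^{n}$. This gives (d). Since $t=0$ on $S^{n}$, condition (c) follows from (1).

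To check (b), let $g\colon Z\to B$ with $\dim Z\leq n$. Let $\psi\colon Z\to S^{n}$ extend the map $g/|g|$ from the closed set $\{|g|\geq 1/2\}$. By (2), the formula
\[
z\mapsto\Bigl(g(z),\ \psi(z),\ \bigl([\lambda^{0}|k,\,r_{k}(g(z))]\bigr)_{k\geq1}\Bigr)
\]
defines a lifting of $g$ to $E$.

The map $e$ is open at $q(\lambda,b)$ because $q(\lambda,\cdot)$ is a local section. Consider a point $(b,z,\mathbf{*})$ with $b\in B_{0}$. By (3), every fiber $e^{-1}(b')$ with $b'$ close to $b$ contains a point with second coordinate $z$. These points tend to $(b,z,\mathbf{*})$ as $b'\to b$. Hence $e$ is open.

It remains to prove fiberwise homogeneity. Given $a$ and $h$ as in (4), put
\[
\theta(q(\lambda,b))=q(h(\lambda),b)\ \text{ if } b\notin B_{0},\qquad
\theta(b,z,\mathbf{*})=(b,az,\mathbf{*})\ \text{ if } b\in B_{0}.
\]
By the description of the fibers, $\theta$ is a well defined bijection of $E$ with $e\theta=e$. On the $k$-th cone coordinate it acts as the cone over $h_{k}$, so only continuity of $s\theta$ needs checking. Over $B\setminus B_{0}$ the map $q$ is a perfect surjection, so $\theta$ is continuous there. The difference $s\theta(x)-as(x)\in\mathbb R^{n+1}$ vanishes over $B_{0}$, and by (4) it tends to $0$ as $e(x)$ approaches $B_{0}$. Thus $\theta$ is continuous, and hence a homeomorphism.

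Taking $k=0$ and arbitrary $a$, we see that these homeomorphisms act transitively on each fiber over $B_{0}$. Taking $a=1$, $k=\lceil t(b)\rceil$ and arbitrary $u,v$, we get the same for the fiber over any $b\notin B_{0}$.
\end{proof}

\subsection{One-dimensional case}\label{SS:one}
No compactum has a null-homotopic open map onto the circle, since a lifting to the real line would attain a maximum. So for $n=1$ we need another construction. It uses the circular form of the double arrow space of Alexandroff and Urysohn.

\begin{proof}[Proof of Proposition \ref{P:basic} for $n=1$]
Regard $B$ as the unit disk in $\mathbb C$. Let $D=S^{1}\times\{-,+\}$ be the split circle. A basic open set in $D$ consists of two points $(z,+)$, $(z',-)$ and all points over the open arc which runs counterclockwise from $z$ to $z'$. This is a compactum of weight $\cont$, and the projection $g\colon D\to S^{1}$ is continuous. The rotations $a\cdot(z,\pm)=(az,\pm)$, $a\in S^{1}$, and the reflection $\overline{(z,\pm)}=(\bar z,\mp)$ are homeomorphisms of $D$. We extend them to $\Cone(D)$. Moreover, $g=\exp(i\vartheta)$ for a continuous function $\vartheta\colon D\to[0,2\pi]$, with $\vartheta(1,+)=0$ and $\vartheta(1,-)=2\pi$.

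Fix numbers $1=r_{0}>r_{1}>r_{2}>\dots>1/2$. For $k\geq1$ let $L_{k}\subseteq B\times S^{1}\times\Cone(D)$ be the compact set
\[
\{(b,z,*)\colon |b|\leq r_{k},\ z\in S^{1}\}\ \cup\
\{(b,\,\hat b\,g(d),\,[d,|b|-r_{k}])\colon |b|\geq r_{k},\ d\in D\},
\]
and let $e_{k}\colon L_{k}\to B$ be the projection. Its fiber over $b$ is $S^{1}$ if $|b|\leq r_{k}$ and $D$ if $|b|>r_{k}$. The map $e_{k}$ is open for the same reasons as before: over $\{|b|>r_{k}\}$ it has local sections through all points, and the second coordinate takes every value on every fiber.

Let $L_{k}^{0}\subseteq L_{k}$ be the metrizable closed set obtained by allowing only $d=(1,+)$. If $f\colon Z\to B$ and $\dim Z\leq 1$, then $f/|f|$ extends from $\{|f|\geq r_{k}\}$ to a map $Z\to S^{1}$. Using this extension as the second coordinate, we lift $f$ to $L_{k}^{0}$.

Choose a continuous function $\chi_{k}$ on $[0,1]$ which is $0$ on $[0,r_{k}]$ and $1$ on $[r_{k-1},1]$. The formula
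\[
\psi_{k}(b,z,[d,r])=z\exp\bigl(-i\chi_{k}(|b|)\vartheta(d)\bigr)
\]
defines a map $\psi_{k}\colon L_{k}\to S^{1}$, and
\begin{equation}\label{E:psi}
\psi_{k}=\hat b\quad\text{on the fiber over $b$ whenever } |b|\geq r_{k-1}.
\end{equation}

Let $e\colon E\to B$ be the fibered product of all the maps $e_{k}$, and let $E_{0}$ be the fibered product of the sets $L_{k}^{0}$. Then $e$ is open and (b) holds. The fiber $e^{-1}(0)$ is $(S^{1})^{\omega}$, so (d) holds. By \eqref{E:psi}, the map $s(u_{1},u_{2},\dots)=\psi_{1}(u_{1})$ satisfies (c).

We use two kinds of homeomorphisms of $E$ over $B$. First, the coordinates $u_{k}=(b,z,c)$ can be rotated independently, by $(b,z,c)\mapsto(b,a_{k}z,a_{k}\cdot c)$ with $a_{k}\in S^{1}$. Second, let $J$ be a set of indices, all of the same parity. Define $\theta_{J}$ by leaving $u_{k}$ unchanged for $k\notin J$ and by
\[
u_{k}=(b,z,c)\mapsto\bigl(b,\ \psi_{k+1}(u_{k+1})^{2}\,\bar z,\ \bar c\bigr)\quad\text{for }k\in J .
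\]
If $|b|\geq r_{k}$ and $z=\hat b\,g(d)$, then by \eqref{E:psi} the new second coordinate is $\hat b\,g(\bar d)$. So $\theta_{J}$ maps $E$ into $E$. Since $k+1\notin J$ for $k\in J$, it is a continuous involution.

Let $u$ and $u'$ lie over the same $b$. For each $k$ with $|b|>r_{k}$ their $k$-th coordinates are points of $D$, and so have signs. The map $\theta_{J}$ changes exactly the signs with indices in $J$. Applying it once with a set of odd indices and once with a set of even indices, we make all signs of $u$ equal to those of $u'$. Rotations then take the resulting point to $u'$.
\end{proof}

\section{Unknotting in saturated towers}\label{S:towers}

Fix $E$, $E_{0}$, $e$ and $s$ as in Proposition \ref{P:basic}. A map into $B$ which takes the value $0$ will be called an \emph{attaching map}.

\begin{defin}\label{D:tower}
A \emph{tower} of length $\nu$ over a compactum $Y$ is a continuous spectrum of compacta $X_{\alpha}\subseteq Y\times E^{\alpha}$, $\alpha\leq\nu$, together with attaching maps $\varphi_{\alpha}\colon X_{\alpha}\to B$, $\alpha<\nu$, such that $X_{0}=Y$ and
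\[
X_{\alpha+1}=\{(x,u)\in X_{\alpha}\times E\colon e(u)=\varphi_{\alpha}(x)\}.
\]
\end{defin}

We refer to a tower by its top space $X=X_{\nu}$, write $p\colon X\to Y$ for the projection, and regard the $\varphi_{\alpha}$ also as maps on $X$. The $\alpha$-th coordinate of $x\in X$ is $x_{\alpha}\in E$. All projections of a tower are onto, because $e$ is.

\begin{lem}\label{L:tower}
Let $X$ be a tower over $Y$. Then $p$ is open. If $Y$ is connected, then so is $X$. If $n\geq2$ and $Y$ is a point, then $X$ is a Dugundji space.
\end{lem}
\begin{proof}
Each projection $X_{\alpha+1}\to X_{\alpha}$ is a pullback of $e$, hence an open surjection. Openness of $p$ follows by transfinite induction, and the last claim follows from Theorem \ref{T:haydon}.

Suppose that $X_{\alpha}$ is connected. Then every non-empty clopen subset of $X_{\alpha+1}$ projects onto $X_{\alpha}$. It therefore contains the fiber over any zero of $\varphi_{\alpha}$, since such a fiber is connected. So two such subsets always meet, and $X_{\alpha+1}$ is connected. Connectedness is also preserved at limit stages.
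\end{proof}

For $A\subseteq\nu$ let $\pi_{A}\colon X\to X_{A}$ be the projection of $X$ onto its image in $Y\times E^{A}$. A map on $X$ \emph{depends on $A$} if it factors through $\pi_{A}$. We then view it as a map on $X_{A}$ as well. Call $A$ \emph{admissible} if $\varphi_{\alpha}$ depends on $A\cap\alpha$ for every $\alpha\in A$. The empty set is admissible, and so is any union of admissible sets. Each $\varphi_{\alpha}$ depends on a countable subset of $\alpha$, so every countable set lies in a countable admissible set.

\begin{lem}\label{L:admissible}
Let $A$ be admissible.
\begin{itemize}
\item[(i)] The map $\pi_{A}$ is $n$-invertible. In particular, so is $p=\pi_{\emptyset}$.
\item[(ii)] If $\alpha\notin A$ and $\varphi_{\alpha}$ depends on $A\cap\alpha$, then $A\cup\{\alpha\}$ is admissible and
\[
X_{A\cup\{\alpha\}}=\{(y,u)\in X_{A}\times E\colon e(u)=\varphi_{\alpha}(y)\}.
\]
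\end{itemize}
\end{lem}
\begin{proof}
(i) Let $g\colon Z\to X_{A}$ with $\dim Z\leq n$. We construct compatible maps $f^{\beta}\colon Z\to X_{\beta}$ which agree with $g$ in the $Y$-coordinate and in the coordinates from $A\cap\beta$. Only the successor step needs comment. If $\beta\notin A$, take any lifting of $\varphi_{\beta}f^{\beta}$ through $e$ as the $\beta$-th coordinate. If $\beta\in A$, take the $\beta$-th coordinate $g_{\beta}$ of $g$. This is allowed, since $\varphi_{\beta}$ depends on $A\cap\beta$ and hence $\varphi_{\beta}f^{\beta}=\varphi_{\beta}g=eg_{\beta}$.

(ii) Admissibility and the inclusion $\subseteq$ are clear. Given $(y,u)$ in the right-hand side, run the same recursion with $Z=\{y\}$, and choose $u$ at the step $\beta=\alpha$.
\end{proof}

In the rest of this section $\tau$ is an infinite cardinal with $\tau^{\omega}=\tau$, and all towers have length $\tau$. Note that $\tau\geq\cont$ and $\operatorname{cf}\tau>\omega$. Two maps $\sigma,\sigma'\colon Z\to E$ are \emph{similar} if $\sigma'=\theta\sigma$ for a homeomorphism $\theta$ of $E$ with $e\theta=e$.

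\begin{defin}\label{D:generic}
A tower $X$ is \emph{saturated} if every attaching map $X\to B$ equals $\varphi_{\alpha}$ for $\tau$ many $\alpha$. Let $Z$ be a compactum with $\dim Z\leq n$. A map $j\colon Z\to X$, with coordinates $j_{\alpha}\colon Z\to E$, is \emph{generic} if
\begin{itemize}
\item[(G1)] each $j_{\alpha}$ is similar to a map into $E_{0}$;
\item[(G2)] for every attaching map $\varphi\colon X\to B$ and every $\sigma\colon Z\to E_{0}$ with $e\sigma=\varphi j$, there are $\tau$ many $\alpha$ such that $\varphi_{\alpha}=\varphi$ and $j_{\alpha}$ is similar to $\sigma$.
\end{itemize}
\end{defin}

Part (iii) of the next lemma is the place where fiberwise homogeneity is used.

\begin{lem}\label{L:saturated}
Let $X$ be a tower.
\begin{itemize}
\item[(i)] If $j\colon Z\to X$ is generic, then $j$ is an embedding and $X$ is saturated.
\item[(ii)] If $X$ is saturated, then $\dim X\leq n$.
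\item[(iii)] If $X$ is saturated, then every map of a one-point space into $X$ is generic.
\end{itemize}
\end{lem}
\begin{proof}
(i) By Proposition \ref{P:basic}(d), the maps $Z\to e^{-1}(0)\subseteq E_{0}$ separate points. By (G2) with $\varphi=0$, so do the maps $j_{\alpha}$. By Proposition \ref{P:basic}(b), for every attaching map $\varphi$ there is at least one $\sigma$ as in (G2). So $X$ is saturated.

(ii) Let $f\colon F\to S^{n}$ be a map of a proper closed subset of $X$. Extend it to a map $\varphi\colon X\to B$ which vanishes at a point outside $F$. Then $\varphi=\varphi_{\alpha}$ for some $\alpha$. For $x\in F$ we have $e(x_{\alpha})=f(x)\in S^{n}$, so the map $x\mapsto s(x_{\alpha})$ extends $f$.

(iii) Any two points of a fiber of $e$ are similar, and every fiber meets $E_{0}$.
\end{proof}

\begin{lem}\label{L:existence}
Let $g\colon Z\to Y$ be a map of compacta of weight $\leq\tau$, where $\dim Z\leq n$. Then there are a tower $X$ over $Y$ and a generic map $j\colon Z\to X$ with $pj=g$.
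\end{lem}
\begin{proof}
Choose pairwise disjoint sets $T(\beta,\zeta)\subseteq[\beta,\tau)$, $\beta,\zeta<\tau$, each of cardinality $\tau$. We define $X_{\alpha}$ and compatible maps $j^{\alpha}\colon Z\to X_{\alpha}$ by recursion, starting with $j^{0}=g$ and taking limits at limit stages.

Suppose that $X_{\alpha}$ and $j^{\alpha}$ are given. Consider the pairs $(\varphi,\sigma)$ where $\varphi\colon X_{\alpha}\to B$ is an attaching map, $\sigma\colon Z\to E_{0}$ and $e\sigma=\varphi j^{\alpha}$. Such pairs exist. There are at most $\tau^{\omega}=\tau$ of them, because $X_{\alpha}$ and $Z$ have weight $\leq\tau$ and $E_{0}$ is metrizable. List them, with repetitions allowed, as $(\varphi_{\alpha,\zeta},\sigma_{\alpha,\zeta})$, $\zeta<\tau$. Let $(\beta,\zeta)$ be the pair with $\alpha\in T(\beta,\zeta)$, or $(\alpha,0)$ if there is none. Then $\beta\leq\alpha$. Let $\varphi_{\alpha}$ be the composition of the projection $X_{\alpha}\to X_{\beta}$ with $\varphi_{\beta,\zeta}$. This determines $X_{\alpha+1}$, and we put $j^{\alpha+1}=(j^{\alpha},\sigma_{\beta,\zeta})$.

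The limit map $j$ satisfies (G1). Since $\operatorname{cf}\tau>\omega$, every map $X\to B$ factors through some $X_{\beta}$ with $\beta<\tau$. So every pair in (G2) was listed, and (G2) holds.
\end{proof}

\begin{lem}\label{L:backandforth}
Let $p\colon X\to Y$ and $p'\colon X'\to Y$ be towers, and let $j\colon Z\to X$ and $j'\colon Z\to X'$ be generic maps. Suppose that $h$ is a homeomorphism of $Y$ with $hpj=p'j'$. Then there is a homeomorphism $H\colon X\to X'$ such that $p'H=hp$ and $Hj=j'$.
\end{lem}
\begin{proof}
Objects which belong to $X'$ carry a prime. Call $(A,A',f)$ a \emph{match} if $A$ and $A'$ are admissible sets of cardinality $<\tau$ for $X$ and $X'$, and $f\colon X_{A}\to X'_{A'}$ is a homeomorphism with $f\pi_{A}j=\pi'_{A'}j'$. One match extends another if its sets are larger and the two homeomorphisms commute with the projections. The triple $(\emptyset,\emptyset,h)$ is a match. The limit of a chain of matches is again a match, provided that the unions of the sets have cardinality $<\tau$.

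Let $(A,A',f)$ be a match, let $\alpha\notin A$, and suppose that $\varphi_{\alpha}$ depends on $A\cap\alpha$. We show how to add $\alpha$ to $A$. By (G1), $j_{\alpha}$ is similar to a map $\sigma\colon Z\to E_{0}$. The map $\varphi'=\varphi_{\alpha}f^{-1}\pi'_{A'}$ is an attaching map on $X'$, and
\[
\varphi'j'=\varphi_{\alpha}j=ej_{\alpha}=e\sigma .
\]
It depends on a countable set $N\subseteq A'$, and $\sup N<\tau$. By (G2) there is $\beta\notin A'$ with $\beta>\sup N$ such that $\varphi'_{\beta}=\varphi'$ and $j'_{\beta}$ is similar to $\sigma$. Then $\varphi'_{\beta}$ depends on $A'\cap\beta$, and $j'_{\beta}=\theta j_{\alpha}$ for a homeomorphism $\theta$ of $E$ with $e\theta=e$. By Lemma \ref{L:admissible}(ii), the formula
\[
(y,u)\mapsto(f(y),\theta(u))
\]
defines a homeomorphism $X_{A\cup\{\alpha\}}\to X'_{A'\cup\{\beta\}}$. It gives a match which extends $(A,A',f)$.

Now let $\alpha<\tau$ be arbitrary, and take a countable admissible set $M$ containing $\alpha$. Add the elements of $M\setminus A$ in increasing order by the step above, taking limits at limit stages. The step applies to each $\delta\in M\setminus A$, because $M\cap\delta$ has already been added. Thus $\alpha$ can be added to $A$ at the cost of enlarging both sets by countably many elements. By symmetry the same is true for $A'$.

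So there is a continuous chain of matches $(A_{\alpha},A'_{\alpha},f_{\alpha})$, $\alpha<\tau$, starting with $(\emptyset,\emptyset,h)$, such that $\alpha\in A_{\alpha+1}\cap A'_{\alpha+1}$ and $|A_{\alpha}\cup A'_{\alpha}|\leq|\alpha|+\omega$. The homeomorphism $H=\lim f_{\alpha}$ is the one required.
\end{proof}

\begin{thm}\label{T:resolution}
Let $n\geq1$, $\tau=\tau^{\omega}$, and let $Y$ be a compactum of weight $\leq\tau$. There exist a compactum $R(Y)$ of dimension $\leq n$ and weight $\leq\tau$ and an open $n$-invertible map $p\colon R(Y)\to Y$ with the following property. If $h$ is a homeomorphism of $Y$ and $x,x'\in R(Y)$ satisfy $h(p(x))=p(x')$, then there is a homeomorphism $H$ of $R(Y)$ such that $pH=hp$ and $H(x)=x'$. If $Y$ is connected, then so is $R(Y)$.
\end{thm}
\begin{proof}
By Lemma \ref{L:existence}, with $Z$ a point, and Lemma \ref{L:saturated}(i), there is a saturated tower over $Y$. Call it $R(Y)$. It lies in $Y\times E^{\tau}$, so its weight is at most $\tau$. The claims on dimension, openness, invertibility and connectedness are in Lemmas \ref{L:saturated}(ii), \ref{L:tower} and \ref{L:admissible}(i). By Lemma \ref{L:saturated}(iii), the maps of a one-point space to $x$ and to $x'$ are generic. Lemma \ref{L:backandforth} gives $H$.
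\end{proof}

Lemmas \ref{L:saturated}(iii) and \ref{L:backandforth} also show that, for our fixed map $e$, all saturated towers over a point are homeomorphic. Denote this continuum by $U^{n}_{\tau}$. A closed set $Z\subseteq U^{n}_{\tau}$ is \emph{tame} if there is a homeomorphism $f$ of $U^{n}_{\tau}$ onto a tower over a point such that $f|Z$ is generic.

Following \cite{chi}, a closed subset $Z$ of a compactum $X$ is a \emph{$Z_{\tau}$-set} if, given fewer than $\tau$ finite functionally open covers of $X$, there is a map $X\to X\setminus Z$ which is close to the identity with respect to each of them.

\begin{thm}\label{T:unknot}
Let $n\geq1$ and $\tau=\tau^{\omega}$.
\begin{itemize}
\item[(i)] Every compactum of dimension $\leq n$ and weight $\leq\tau$ is homeomorphic to a tame subset of $U^{n}_{\tau}$.
\item[(ii)] Every point of $U^{n}_{\tau}$ is tame, and every tame set is a $Z_{\tau}$-set.
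\item[(iii)] Every homeomorphism between tame sets extends to a homeomorphism of $U^{n}_{\tau}$.
\end{itemize}
\end{thm}
\begin{proof}
(i) Apply Lemma \ref{L:existence}, with $Y$ a point, and Lemma \ref{L:saturated}(i).

(ii) Points are tame by Lemma \ref{L:saturated}(iii). Let $j\colon Z\to X$ be generic, and consider fewer than $\tau$ finite functionally open covers of $X$. There is an admissible set $A$ with $|A|<\tau$ such that all their members are preimages under $\pi_{A}$. By (G2) there is $\alpha\notin A$ such that $\varphi_{\alpha}=0$ and $j_{\alpha}$ is constant. Let $u\in e^{-1}(0)$ be different from this constant. Since $\dim X\leq n$, Lemma \ref{L:admissible} shows that $x\mapsto(\pi_{A}(x),u)$ is a map $X\to X_{A\cup\{\alpha\}}$ which lifts to a map $X\to X$. The lifting misses $j(Z)$ and preserves $\pi_{A}$.

(iii) Let $h\colon Z\to Z'$ be a homeomorphism, and let $f$ and $f'$ witness tameness of $Z$ and $Z'$. Then $f|Z$ and $f'h$ are generic maps of $Z$. By Lemma \ref{L:backandforth} there is a homeomorphism $H$ with $Hf|Z=f'h$. So $(f')^{-1}Hf$ extends $h$.
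\end{proof}

\section{Universal compacta}\label{S:universal}

Theorem \ref{T:unknot} gives a homogeneous universal compactum when $\tau=\tau^{\omega}$. We reach the other weights above $\cont$ by combining resolutions of weight $\cont$.

\begin{thm}\label{T:main}
Let $n\geq1$ and $\tau\geq\cont$. There is a homogeneous continuum $X$ of weight $\tau$ with $\dim X=n$ which contains a copy of every compactum of dimension $\leq n$ and weight $\leq\tau$. If $n\geq2$, then $X$ is a Dugundji space.
\end{thm}
\begin{proof}
Below $R(Y)$ is the tower of Theorem \ref{T:resolution} for the cardinal $\cont=\cont^{\omega}$. Let $\mathcal F$ be the set of all non-empty finite subsets of $\tau$. By induction on $|F|$ we define compacta $M_{F}$ of weight $\leq\cont$ and maps $p_{F}\colon R_{F}\to M_{F}$, $F\in\mathcal F$.

Let $\mathcal D\subseteq\mathcal F$ be a family which contains all non-empty subsets of its members and on which these objects are defined. A \emph{thread} over $\mathcal D$ is a point $(x_{F})\in\prod_{F\in\mathcal D}R_{F}$ such that
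\[
p_{F}(x_{F})=(x_{F'})_{\emptyset\neq F'\subsetneq F}\quad\text{for all }F\in\mathcal D .
\]
Let $M_{F}$ be the space of threads over the non-empty proper subsets of $F$. It is a point if $|F|=1$. Let $R_{F}=R(M_{F})$, with projection $p_{F}$. Since the maps $p_{F}$ are onto, a thread over one such family extends to any larger one, by induction on $|F|$. In particular $M_{F}\neq\emptyset$.

Let $X$ be the compactum of all threads over $\mathcal F$. Its weight is at most $\tau$. The space of threads over all non-empty subsets of $F$ is homeomorphic to $R_{F}$. So $X$ is the limit of a directed spectrum of the compacta $R_{F}$, and $\dim X\leq n$.

Let $Z$ be a compactum of dimension $\leq n$ and weight $\leq\tau$. Each $R_{\{\alpha\}}$ contains an arc by Theorem \ref{T:unknot}(i). Hence there are maps $f_{\{\alpha\}}\colon Z\to R_{\{\alpha\}}$, $\alpha<\tau$, which together separate points. For $|F|>1$ let $f_{F}\colon Z\to R_{F}$ be, inductively, a lifting of the map $(f_{F'})_{\emptyset\neq F'\subsetneq F}\colon Z\to M_{F}$. Then $(f_{F})_{F\in\mathcal F}$ embeds $Z$ in $X$. In particular $X$ contains $I^{n}$ and $\{0,1\}^{\tau}$, so it has dimension $n$ and weight $\tau$.

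Let $x,y\in X$. By induction on $|F|$ we choose homeomorphisms $H_{F}$ of $R_{F}$ such that
\[
H_{F}(x_{F})=y_{F}\quad\text{and}\quad p_{F}H_{F}=\Bigl(\prod_{\emptyset\neq F'\subsetneq F}H_{F'}\Bigr)p_{F}.
\]
Suppose that this has been done for the proper subsets of $F$. Then the product in the second formula restricts to a homeomorphism of $M_{F}$ which takes $p_{F}(x_{F})$ to $p_{F}(y_{F})$. So Theorem \ref{T:resolution} provides $H_{F}$. The product of all the $H_{F}$ restricts to a homeomorphism of $X$ which takes $x$ to $y$.

Finally, well-order $\mathcal F$ so that smaller sets come first. The spaces of threads over initial segments form a continuous spectrum which starts with a point and has limit $X$. The step which adds $F$ is the pullback of $p_{F}$ along a surjection onto $M_{F}$. The pullback of a tower along a surjection is again a tower. Hence $X$ is a tower, of some length, over a point. By Lemma \ref{L:tower} it is connected, and it is a Dugundji space if $n\geq2$.
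\end{proof}

\begin{cor}\label{C:embed}
Every compactum $Z$ embeds in a homogeneous compactum of the same covering dimension and of weight at most $\max\{w(Z),\cont\}$.
\end{cor}
\begin{proof}
If $0<\dim Z<\infty$, apply Theorem \ref{T:main}. In the two remaining cases use a Cantor cube or a Tychonov cube.
\end{proof}

Homogeneous compacta with $\dim<\operatorname{ind}$ go back to Fedorchuk \cite{fed}. By a theorem of Vop\v{e}nka \cite{vop}, there are compacta with $\dim=1$ and arbitrarily large finite $\operatorname{ind}$. As $\operatorname{ind}$ is monotone, Theorem \ref{T:main} with a large $\tau$ gives the following.

\begin{cor}\label{C:ind}
For every $n\geq2$ there is a homogeneous Dugundji continuum $X$ with $\dim X=n$ and infinite $\operatorname{ind}X$.
\end{cor}

Pasynkov \cite{pas2} showed that every compactum is an open image of a compactum of dimension $\leq1$. Theorem \ref{T:resolution} with $n=1$ shows that homogeneity can be preserved in this statement.

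\begin{cor}\label{C:image}
Every homogeneous compactum is an open image of a homogeneous compactum of dimension $\leq1$. The latter can be chosen connected if the former is connected.
\end{cor}

Two questions are left open. Our proof uses all attaching maps at once, and so says nothing about the weights $\omega<\tau<\cont$, which occur when the Continuum Hypothesis fails. We also do not know whether the continuum in Theorem \ref{T:main} can be made locally connected.

\begin{thebibliography}{99}

\bibitem{and} R.~D.~Anderson, \emph{A characterization of the universal curve and a proof of its homogeneity}, Ann. of Math. \textbf{67} (1958).

\bibitem{bel} V.~K.~Bel'nov, \emph{Dimension of topologically homogeneous spaces and free homogeneous spaces}, Dokl. Akad. Nauk SSSR \textbf{238} (1978).

\bibitem{bes} M.~Bestvina, \emph{Characterizing $k$-dimensional universal Menger compacta}, Mem. Amer. Math. Soc. \textbf{71} (1988), no.~380.

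\bibitem{chibook} A.~Chigogidze, \emph{Inverse Spectra}, North-Holland, Amsterdam, 1996.

\bibitem{chi} A.~Chigogidze, \emph{$Z$-set unknotting in uncountable products of reals}, arXiv preprint, 2011.

\bibitem{dra} A.~N.~Dranishnikov, \emph{Absolute extensors in dimension $n$ and dimension-raising $n$-soft maps}, Russian Math. Surveys \textbf{39} (1984), no.~5.

\bibitem{eng} R.~Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, Lemgo, 1995.

\bibitem{fed} V.~V.~Fedorchuk, \emph{An example of a homogeneous compactum with noncoinciding dimensions}, Dokl. Akad. Nauk SSSR \textbf{198} (1971).

\bibitem{hay} R.~Haydon, \emph{On a problem of Pe\l czy\'nski: Milutin spaces, Dugundji spaces and AE(0-dim)}, Studia Math. \textbf{52} (1974), 23--31.

\bibitem{kub} W.~Kubi\'s, \emph{Fra\"{\i}ss\'e sequences: category-theoretic approach to universal homogeneous structures}, Ann. Pure Appl. Logic \textbf{165} (2014).

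\bibitem{lew} W.~Lewis, \emph{Continuous curves of pseudo-arcs}, Houston J. Math. \textbf{11} (1985).

\bibitem{pas2} B.~A.~Pasynkov, \emph{Zero-dimensional open mappings which increase dimension}, Uspekhi Mat. Nauk \textbf{18} (1963), no.~5.

\bibitem{pas} B.~A.~Pasynkov, \emph{On universal bicompacta of given weight and dimension}, Dokl. Akad. Nauk SSSR \textbf{154} (1964).

\bibitem{shch} E.~V.~Shchepin, \emph{Topology of limit spaces of uncountable inverse spectra}, Russian Math. Surveys \textbf{31} (1976), no.~5.

\bibitem{vop} P.~Vop\v{e}nka, \emph{On the dimension of compact spaces}, Czechoslovak Math. J. \textbf{8} (1958).

\bibitem{wil} D.~C.~Wilson, \emph{Open mappings of the universal curve onto continuous curves}, Trans. Amer. Math. Soc. \textbf{168} (1972), 497--515.

\bibitem{zar} A.~V.~Zarelua, \emph{A universal bicompactum of given weight and dimension}, Dokl. Akad. Nauk SSSR \textbf{154} (1964).

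\end{thebibliography}

\end{document}
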